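\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sign}

\title{Convex Targets and the Near-Optimality of Entropy Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

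\begin{abstract}
Entropy search looks for the maximizer of a Gaussian function by always taking the noisy observation that is most informative about that maximizer. Observations can be complements, and the performance of this rule has been an open question. We compare it with the optimal adaptive policy under an arbitrary Gaussian prior. With $K$ alternatives and signal-to-noise parameter $\kappa$, and at a fixed confidence level, $O(\kappa m\log K)$ steps of entropy search match any $m$-step policy, up to a constant factor in failure probability and a logarithmic factor in regret. ``Learning traps'' show that the order $\kappa m\log K$ cannot be improved. For smooth Gaussian processes on a cube, entropy search attains, in probability and up to logarithms, every polynomial rate that any policy attains.
\end{abstract}

\section{Introduction}

An experimenter often wants to know which of many options is best, and cares little about anything else. A chemist screening catalysts, for example, needs the identity of the best one and has no use for an accurate estimate of every yield. Her experiments are noisy and expensive, and each of them says something about many catalysts at once.

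Planning the whole sequence of experiments is usually intractable. \emph{Entropy search}, one of the standard methods of Bayesian optimization, plans one step ahead: it runs the experiment whose outcome has the largest mutual information with the identity of the best option. The danger is that experiments are complements. Two measurements may each be nearly useless while their difference settles the question, and a rule that looks one step ahead may take neither. Finding theoretical guarantees for entropy search under Gaussian process priors is an open problem, stated recently by Takeno (2026).

We solve this problem by comparing entropy search with the best adaptive policy for the same prior. Let $K$ be the number of options, and let $\kappa$ be one plus the largest ratio of prior variance to noise variance. Suppose that some policy finds a good option with high probability in $m$ observations. We establish two facts.
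\begin{itemize}
\item \emph{Learning traps:} For some priors, entropy search makes no progress for order $\kappa m\log K$ periods.
\item \emph{Efficient search:} For every Gaussian prior, order $\kappa m\log K$ periods are enough for entropy search to find a comparably good option.
\end{itemize}
The second statement needs no assumption on the correlation structure.

Our approach comes from Liang and Mu (2018), who study myopic agents estimating one Gaussian parameter. They compare the best single observation with the derivative of the objective in the direction of the optimal allocation. When the remaining uncertainty about each source is small, the single observation is nearly as good. When a confounding variable remains very uncertain, agents can be trapped.

In their model, the objective is a deterministic convex function of the numbers of observations. In ours, it depends on the realized data, and the benchmark can react to those data. We replace convexity of the objective by convexity of the \emph{question}: the set of states in which a given option is best is convex. We show that this alone prevents any sequence of observations, even an adaptive one, from achieving much more than its members achieve separately. The same argument covers continuous domains and joint entropy search, and a preliminary sample removes the factor $\kappa$.

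\subsection{Related Literature}

Entropy search is due to Villemonteix, Vazquez and Walter (2009) and Hennig and Schuler (2012). Predictive entropy search (Hern\'andez-Lobato, Hoffman and Ghahramani, 2014) uses another formula for the same criterion. Variants seek information about the maximum value (Wang and Jegelka, 2017), or about the maximizer and the value together (Hvarfner, Hutter and Nardi, 2022; Tu et al., 2022).

The closest guarantee is that of Russo and Van Roy (2018). They observe that maximizing information gain gives expected terminal regret at most $\sqrt{\lambda\log K/n}$ whenever their information ratio is bounded by $\lambda$, and they bound that ratio by the number of options or by the dimension of a linear model. Such bounds do not cover nonparametric priors on a continuum, and they do not compare the rule with the optimum for the given prior. Bect, Bachoc and Ginsbourger (2019) prove consistency, without rates, for several other one-step rules. Takeno (2026) proves a regret bound for a regularized variance-reduction rule, in terms of the maximum information gain of Srinivas et al.\ (2010). Our Theorems \ref{thm:expected} and \ref{thm:cube} give a bound of that order for entropy search itself. Our main result, Theorem \ref{thm:adaptive}, is a prior-by-prior comparison that such bounds do not provide.

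Greedy rules are usually analyzed through submodularity (Nemhauser, Wolsey and Fisher, 1978) or its approximate version (Das and Kempe, 2018). Chen et al.\ (2015) analyze greedy information gain when observations are independent given the variable of interest, which fails here. Golovin, Krause and Ray (2010) show that for general variables of interest the rule can lose a nearly linear factor. For linear regression, where adaptivity plays no role, Mussmann (2026) proves a tight approximation ratio of order $\kappa$.

Our bound for adaptive policies is modeled on the decision-tree inequality of O'Donnell et al.\ (2005), although the proof is different. The variance deficits that appear in it are close relatives of the convex influences of De, Nadimpalli and Servedio (2021). Other borrowed devices are credited where they are used.

\section{Framework}\label{sec:model}

There is a finite set $\A$ of $K\ge2$ \emph{alternatives} and a finite set $\X$ of \emph{sources}. The state $f=(f(i))_{i\in\A\cup\X}$ is a Gaussian vector with known mean and known, possibly singular, covariance. Alternative $a$ is worth $f(a)$. An observation of source $x$ is
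\[
y_x=f(x)+\epsilon,\qquad \epsilon\sim\mathcal N(0,1),
\]
with independent noise each time. Sources can be observed repeatedly. In Bayesian optimization $\X=\A$, but sources may also be proxies or calibration measurements. Define
\[
\kappa=1+\max_{x\in\X}\Var f(x).
\]

Let $a^*$ be the best alternative, with ties broken by a fixed order. The experimenter has a \emph{target} $Z$, which is a function of $f$. Unless we say otherwise, $Z=a^*$. Write $\F_t$ for the history after $t$ observations. A subscript $t$ denotes conditioning on $\F_t$, and $\mu_t=\E_tf$. Logarithms are natural.

In period $t+1$, \emph{entropy search} observes a source that attains
\[
\Delta_t=\max_{x\in\X}I_t(Z;y_x),
\]
where $I$ is mutual information. After $n$ periods it recommends a maximizer $\hat a_n$ of $\mu_n$ over $\A$. Its \emph{regret} is $R_n=f(a^*)-f(\hat a_n)$. By the chain rule, the information it has collected is
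\begin{equation}\label{eq:budget}
\I_n:=I(Z;\F_n)=\sum_{t=0}^{n-1}\E\Delta_t .
\end{equation}
For $Z=a^*$ we have $\I_n\le\log K$.

\section{Preliminaries}

Every posterior belief is Gaussian, and posterior variances never exceed prior variances. For a list of sources $\bx=(x_1,\dots,x_m)$, let $p^{\bx}$ be the density of the vector of observations, and let $p^{\bx}_z$ be its density given $Z=z$.

\begin{definition}
A target is \emph{log-concave} if, for almost every $z$, the ratio $p^{\bx}_z/p^{\bx}$ is a log-concave function for every list $\bx$.
\end{definition}

\begin{lemma}\label{lem:target}
The target $a^*$ is log-concave. A target that is log-concave under the prior is log-concave under every posterior.
\end{lemma}

We measure the relevance of a source by
\[
G_t(x)=\Var_t\big(\E_t[f(x)\mid Z]\big).
\]
One can think of $G_t(x)/2$ as the marginal information per unit of precision spent on $x$. A whole observation delivers a definite share of this amount.

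\begin{lemma}\label{lem:step}
For any target, $I_t(Z;y_x)\ge G_t(x)/\big(2+2\Var_tf(x)\big)$. In particular, $G_t(x)\le2\kappa\Delta_t$ for every source $x$.
\end{lemma}

\section{Optimal Benchmarks}

An \emph{$m$-step policy} chooses $m$ sources, each as a function of the earlier observations, and then takes a decision. It knows the prior and has unlimited computing power. Randomizing would not lower its Bayes risk, so we take it to be deterministic. We use three benchmarks.
\begin{itemize}
\item $\I^*_m$ is the largest information about $Z$ provided by a fixed list of $m$ sources.
\item For a loss $\ell(d,z)\in[0,1]$, $r^*_m$ is the infimum of $\E\,\ell(d,Z)$ over $m$-step policies. We write $r_n$ for the expected loss of the Bayes decision after $n$ periods of entropy search.
\item For $u>0$, $\delta^*_m(u)$ is the infimum, over $m$-step policies, of the probability that the recommended alternative has regret above $u$.
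\end{itemize}
The last two are values of dynamic programs. Our arguments do not require solving them.

\section{Main Results}

\subsection{Learning Traps}

For a general target, myopia can be fatal. The following parity example is of a familiar kind.

\begin{example}\label{ex:parity}
Three sources measure independent standard normal variables $\theta_1,\theta_2,\theta_3$, so that $\kappa=2$. Let $Z=(\sgn(\theta_1\theta_2),\sgn\theta_3)$. A first observation of source 1 or source 2 is independent of $Z$, while source 3 always carries some information. The greedy rule therefore observes source 3 forever, and never learns the first coordinate of $Z$.
\end{example}

When the target is the best alternative, traps can still last a long time. Our construction combines the confounded pair of sources in Example 2 of Liang and Mu (2018) with many decoys.

\begin{example}\label{ex:trap}
Let $\omega,b_0,b_1,\dots,b_k$ be independent standard normal variables. The alternatives are sign vectors $a\in\{-1,1\}^{k+1}$, worth $f(a)=a_0\omega+\lambda\sum_{i=1}^ka_ib_i$ for a small $\lambda>0$. The observations available are
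\[
y_+=\alpha\omega+\sqrt{\kappa_0-2}\,b_0+\epsilon,\qquad y_-=\sqrt{\kappa_0-2}\,b_0+\epsilon,\qquad y_i=\beta b_i+\epsilon\quad(1\le i\le k).
\]
Only the sign of $\omega$ matters much, and it can be learned by differencing $y_+$ and $y_-$. But the confounder $b_0$ makes each of these two sources look weak, so entropy search first studies the $k$ decoys.
\end{example}

\begin{proposition}\label{prop:trap}
Fix $\delta\in(0,1)$, $\kappa_0\ge2$, $k\ge1$, $u>0$ and an even integer $m\ge50/\delta^2$. The parameters of Example \ref{ex:trap} can be chosen so that $K=2^{k+1}$, $\kappa\le\kappa_0$ and $\delta^*_m(u)\le\delta$, while
\[
\Prob(R_n\ge1)\ge\tfrac17\qquad\text{for all }n\le\delta^2\kappa_0\,m\log K/300 .
\]
\end{proposition}

\subsection{Efficient Search}

We first compare entropy search with fixed lists.

\begin{theorem}\label{thm:fixed}
For every Gaussian prior and all $m,n\ge1$,
\[
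\I_n\ge\big(1-e^{-n/(\kappa m)}\big)\,\I^*_m .
\]
\end{theorem}

Thus the classical guarantee for submodular objectives holds at the price of a factor $\kappa$ in time. Our main result allows the competitor to adapt.

\begin{theorem}\label{thm:adaptive}
For every Gaussian prior and all $m,n\ge1$, the following hold.

(a) For every loss with values in $[0,1]$,
\[
\sqrt{r_n}\le\sqrt{r^*_m}+\sqrt{34\,\kappa m\,\I_n/n}.
\]

(b) For every $u>0$ and $\eta\in(0,\frac12]$,
\[
\Prob\big(R_n>22\,u\log(K/\eta)\big)\le20\,\delta^*_m(u)+4\eta+136\,\kappa m\,\I_n/n .
\]
\end{theorem}

Since $\I_n\le\log K$, we obtain bounds on the number of observations.

\begin{corollary}\label{cor:samples}
Let $\delta\in(0,\frac14]$.

(a) If $\delta^*_m(u)\le\delta$ and $n\ge\kappa m\log K/\delta$, then $\Prob\big(R_n>22\,u\log(K/\delta)\big)\le160\,\delta$.

(b) Suppose some $m$-step policy names $a^*$ with error probability at most $\delta$. Then after $\lceil544\,\kappa m\log(3K/\delta)\rceil\cdot\lceil\log(1/\delta)\rceil$ periods of entropy search, the posterior mode of $a^*$ has error probability at most $4\delta$.
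\end{corollary}

Fix a small $\delta$. Because $u$ can be taken arbitrarily small in Proposition \ref{prop:trap}, the order $\kappa m\log K$ in part (a) is the best possible, jointly in $\kappa$, $m$ and $K$. We have not optimized the numerical constants.

\subsection{Expected Regret}

Let $\Sigma_{\bx}$ be the prior covariance matrix of $(f(x_1),\dots,f(x_n))$, and let $\gamma_n=\max_{\bx}\frac12\log\det(I+\Sigma_{\bx})$ be the maximum information gain. Let $s_n^2$ be the smallest value of $\max_{a\in\A}\Var(f(a)\mid\text{observations})$ that a fixed list of $n$ sources can achieve.

\begin{theorem}\label{thm:expected}
For every Gaussian prior, $\E R_n\le s_n\big(\sqrt{2\log K}+\sqrt{2\kappa\,\I_n}\big)$. If $\A\subseteq\X$, then
\[
\E R_n\le4\kappa\sqrt{\gamma_n\log K/n}.
\]
\end{theorem}

This result is easier than Theorem \ref{thm:adaptive}. It extends the argument of Russo and Van Roy (2018) and does not use log-concavity.

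\section{Intuitions for the Main Results}

\subsection{Bounding Complementarities}

Lemmas 8--10 of Liang and Mu (2018) make two comparisons. The best single observation earns at least a fraction $1/\kappa$ of the derivative toward the optimal allocation, and this derivative is at least the benchmark's rate of progress. Lemma \ref{lem:step} is our version of the first comparison. The second requires a new argument, and leads to the following bound.

\begin{proposition}\label{prop:key}
Let $Z$ be a log-concave target, and fix a history $\F_t$.

(a) The observations $Y$ from a fixed list $(x_1,\dots,x_m)$ satisfy
\[
I_t(Z;Y)\le\tfrac12\sum_{i=1}^mG_t(x_i)\le\kappa m\Delta_t .
\]

(b) Let $Y$ be the observations of any $m$-step policy started at this history. Let $Z'$ have the current distribution of $Z$ and be independent of $Y$. For every function $\varphi$ with values in $[0,1]$,
\[
\Big|\sqrt{\E_t\varphi(Z,Y)}-\sqrt{\E_t\varphi(Z',Y)}\Big|\le\sqrt{34\,\kappa m\Delta_t}.
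\]
\end{proposition}

By (\ref{eq:budget}), $\Delta_t$ averages at most $(\log K)/n$ over the first $n$ periods. If $n$ is much larger than $\kappa m\log K$, then at a typical history no $m$-step policy can produce data that depend appreciably on $Z$. Running the optimal policy from such a history would be almost useless. So entropy search must already know almost everything that the optimal policy would find out.

\subsection{The Role of Convexity}

Learning that $Z=z$ shifts the mean of each source and changes the covariances among sources. Single observations detect the shifts. Complementarities can hide in the covariances: in Example \ref{ex:parity}, learning that $\theta_1\theta_2>0$ raises the variance of $\theta_1+\theta_2$, lowers that of $\theta_1-\theta_2$, and shifts nothing.

Conditioning a Gaussian vector on a convex set cannot raise the variance in any direction. The change in covariance is then a semidefinite matrix, which is controlled by its diagonal. By the law of total variance, the average diagonal entry for source $x$ is exactly $G_t(x)$. Small shifts in means therefore force small changes in covariances.

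Lemma \ref{lem:density} in the Appendix turns this observation into a bound on the likelihood ratio that holds at \emph{every} realization of the data. Likelihood ratios do not depend on how the sources were selected, so the bound applies to adaptive policies as well.

\section{Interventions}

The factor $\kappa$ reflects confounders that are never investigated. As in Proposition 4 of Liang and Mu (2018), information about them can be supplied in advance. Here this can be done without knowing which sources are best.

\begin{proposition}\label{prop:free}
Let $n_0$ satisfy $n_0\log2\ge2\gamma_{n_0}$. Precede entropy search by $n_0$ observations, each of a source with the largest current variance. Then Theorem \ref{thm:adaptive} and Corollary \ref{cor:samples} hold with $\kappa$ replaced by $2$, where $n$ and $\I_n$ refer to the subsequent observations.
\end{proposition}

The number $n_0$ does not depend on $m$, $u$ or $\delta$, so a multiplicative loss becomes a one-time cost.

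\section{Extensions}

\subsection{Approximate Maximization}\label{sec:approx}

Suppose that the chosen source always has information gain at least $\rho\Delta_t$, for some $\rho\in(0,1]$. Then $\E\Delta_t\le(\I_{t+1}-\I_t)/\rho$. This is the only way in which the upper bounds use the selection rule, so they hold with $\kappa/\rho$ in place of $\kappa$.

\subsection{Joint Entropy Search}

Joint entropy search uses the target $Z=(a^*,f(a^*))$.

\begin{proposition}\label{prop:joint}
Suppose $\Var f(a)>0$ for all $a\in\A$. Then $(a^*,f(a^*))$ is log-concave, and $\I_n\le4\log K+\frac12\log(n\kappa)$. Theorems \ref{thm:fixed} and \ref{thm:adaptive} and the first bound of Theorem \ref{thm:expected} hold for joint entropy search.
\end{proposition}

\subsection{Continuous Domains}

Now let $\A=\X=[0,1]^D$, and let $Z=a^*$ be the exact maximizer. Maxima over sources become suprema. Entropy search is any measurable rule that attains the supremum, or a fixed fraction of it as in Section \ref{sec:approx}.

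\begin{assumption}\label{ass:smooth}
The Gaussian process $f$ has $C^2$ paths on a neighborhood of the cube, $\nabla f(x)$ has a nonsingular covariance matrix at every $x$, and the maximizer of $f$ on the cube is almost surely unique.
\end{assumption}

This holds for the squared exponential kernel and for Mat\'ern kernels of smoothness $\nu>2$. Below, $C$ denotes constants that depend only on the prior and on $D$.

\begin{theorem}\label{thm:cube}
Under Assumption \ref{ass:smooth}, the target $a^*$ is log-concave and $\I_n\le\frac D2\log n+C$. Moreover:

(a) Theorem \ref{thm:fixed} and Theorem \ref{thm:adaptive}(a) hold as stated.

(b) Theorem \ref{thm:adaptive}(b) holds with $K=\lceil2+C/(u\eta)\rceil^D$ and with $12\eta$ in place of $4\eta$.

(c) $\E R_n\le C\sqrt{\gamma_n\log n/n}$ for $n\ge2$.
\end{theorem}

\begin{corollary}\label{cor:rate}
Under Assumption \ref{ass:smooth}, suppose some sequence of $m$-step policies has regret $O_{\Prob}(m^{-\alpha})$, where $\alpha>0$. Then entropy search has regret $O_{\Prob}\big(n^{-\alpha}(\log n)^{1+\alpha}\big)$.
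\end{corollary}

Entropy search therefore converges at the best attainable polynomial rate, up to logarithms, whatever that rate is.

\section{Conclusion}

Under a Gaussian prior, looking only one step ahead for information about the best alternative costs a factor of order $\kappa\log K$ in observations, and can cost that much. The factor $\kappa$ is due to confounders and can be removed by a preliminary sample. The factor $\log K$ is due to effort spent on distinctions that matter little for the payoff.

Several questions lie outside our results. We assume that the prior is correct and that the criterion is maximized to within a constant factor; we do not show that the approximations used in software achieve this. Max-value entropy search is not covered, since the set of states with a given maximum value is generally not convex. Our lower bound uses sources that differ from the alternatives, and it does not address the logarithmic loss of accuracy in Theorem \ref{thm:adaptive}(b).

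\appendix
\section{Appendix}

Proposition \ref{prop:key} is proved early because the theorems rely on it. The proofs of Theorems \ref{thm:fixed} and \ref{thm:adaptive} apply to any log-concave target that determines $a^*$.

\subsection{Standard Tools}

\begin{itemize}
\item[(T1)] (Pr\'ekopa, 1973; Borell, 1974.) If $w\ge0$ is measurable and log-concave on a separable Banach space, and $\xi$ is a Gaussian vector in that space, then $h\mapsto\E w(h+\xi)$ is log-concave.
\item[(T2)] (Brascamp and Lieb, 1976.) A density $e^{-\psi}$ on $\mathbb R^m$ with $\nabla^2\psi\succ0$ has covariance matrix at most $\E(\nabla^2\psi)^{-1}$ in the semidefinite order.
\item[(T3)] (Gross, 1975.) If $q$ is a normal density with covariance $\Gamma$ and $\chi=\log(p/q)$ is smooth, then $\KL(p\|q)\le\frac12\E_p\langle\nabla\chi,\Gamma\nabla\chi\rangle$.
\item[(T4)] (Armentano, Aza\"is and Le\'on, 2023, Theorem 2.2.) Let $X$ be an $\mathbb R^j$-valued Gaussian field on an open subset of $\mathbb R^j$, with $C^1$ paths and with each $X(z)$ nondegenerate. The expected number of zeros of $X$ in a Borel set $B$ is $\int_Bp_{X(z)}(0)\,\E[|\det X'(z)|\mid X(z)=0]\,dz$. It is finite if $B$ is compact.
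\end{itemize}
We write $H(P,Q)=\|\sqrt{dP}-\sqrt{dQ}\|_2$ for the Hellinger distance. It satisfies $H(P,Q)^2\le\KL(P\|Q)$. By the triangle inequality in $L^2$,
\begin{equation}\label{eq:hell}
\big|\sqrt{\E_P\varphi}-\sqrt{\E_Q\varphi}\big|\le H(P,Q)\qquad\text{whenever }0\le\varphi\le1 .
\end{equation}

\subsection{Proofs of Lemmas \ref{lem:target} and \ref{lem:step}}

\begin{proof}[Proof of Lemma \ref{lem:target}]
Given observations $y$ from a fixed list, $f$ is distributed as $h_y+\xi$, where $h_y$ is affine in $y$ and the law of the Gaussian vector $\xi$ does not depend on $y$. The event $\{a^*=z\}$ is an intersection $S_z$ of half-spaces. By Bayes' rule,
\[
p_z^{\bx}(y)/p^{\bx}(y)=\Prob(h_y+\xi\in S_z)/\Prob(a^*=z),
\]
which is log-concave by (T1).

After a history with sources $\bx$ and observations $y$, the posterior is the same as if $\bx$ had been fixed in advance. The ratio for a new list $\bx'$ is therefore a constant multiple of $y'\mapsto p_z^{\bx,\bx'}(y,y')/p^{\bx,\bx'}(y,y')$, which is log-concave.
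\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
The observation $y_x$ is normal with variance $s^2=1+\Var_tf(x)\le\kappa$, and $\E_t\Var_t(y_x\mid Z)=s^2-G_t(x)$. The normal law maximizes entropy for a given variance. With Jensen's inequality, this gives
\[
I_t(Z;y_x)\ge-\tfrac12\log\big(1-G_t(x)/s^2\big)\ge G_t(x)/(2s^2).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

By Lemma \ref{lem:target} we may treat the current belief as the prior and drop the subscript $t$. Define the mean shift and the variance deficit
\[
g_z(x)=\E[f(x)\mid Z=z]-\E f(x),\qquad v_z(x)=\Var f(x)-\Var(f(x)\mid Z=z).
\]
By the law of total variance,
\begin{equation}\label{eq:total}
\E\,g_Z(x)^2=\E\,v_Z(x)=G(x).
\end{equation}

\subsubsection{A Pointwise Bound on the Likelihood}

Fix a list $\bx$ of length $m$ and omit it from the notation. The density $p$ is normal with covariance $\Gamma=I+\Sigma_{\bx}$. Write the covariance of $p_z$ as $\Gamma-Q_z$, so that $Q_z$ has diagonal entries $v_z(x_i)$. Let $\tilde p_z$ be the normal density with the mean of $p_z$ and covariance $\Gamma$.

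\begin{lemma}\label{lem:density}
If $p_z/p$ is log-concave, then $Q_z\succeq0$ and
\begin{align}
\KL(p_z\|\tilde p_z)&\le\tfrac12\tr Q_z-\tfrac12\tr(\Gamma^{-1}Q_z),\label{eq:kl}\\
p_z(y)&\le\exp\Big(\sum_{i=1}^mv_z(x_i)\Big)\,\tilde p_z(y)\qquad\text{for every }y\in\mathbb R^m.\label{eq:pointwise}
\end{align}
\end{lemma}

\begin{proof}
Translate so that $p_z$ has mean zero. Write $Q=Q_z$, $p_z=e^{-\psi}$ and $J=\nabla^2\psi$, and let $Y\sim p_z$.

Since $p_z$ is a convolution with the standard normal density, $\psi$ is smooth and $J(y)=I-\Cov(f(\bx)\mid y,Z=z)\preceq I$. Since $p_z/p$ is log-concave, $J\succeq\Gamma^{-1}$. These bounds justify integration by parts, which gives
\[
\E\nabla\psi(Y)=0,\qquad\E\langle\nabla\psi(Y),Y\rangle=m,\qquad\E\,\nabla\psi\nabla\psi^{\top}=\E J .
\]
By (T2), $Q\succeq\E(\Gamma-J^{-1})\succeq0$. Because $J\preceq I$ and $\Gamma-J^{-1}\succeq0$,
\begin{equation}\label{eq:trace}
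\E\tr(\Gamma J)-m=\E\tr\big(J(\Gamma-J^{-1})\big)\le\E\tr(\Gamma-J^{-1})\le\tr Q .
\end{equation}

The function $\chi=\log(p_z/\tilde p_z)$ is concave, with $\nabla\chi(y)=\Gamma^{-1}y-\nabla\psi(y)$. Expanding the square,
\[
\E\langle\nabla\chi,\Gamma\nabla\chi\rangle=\E\tr(\Gamma J)-2m+\tr\big(\Gamma^{-1}(\Gamma-Q)\big)\le\tr Q-\tr(\Gamma^{-1}Q),
\]
where the inequality is (\ref{eq:trace}). Now (T3) gives (\ref{eq:kl}).

For (\ref{eq:pointwise}) we average tangent planes, as is done to compare the maximum of a log-concave density with its entropy (Bobkov and Madiman, 2011). By concavity, $\chi(y)\le\chi(Y)+\langle\nabla\chi(Y),y-Y\rangle$. We have $\E\nabla\chi(Y)=0$ and $\E\langle\nabla\chi(Y),Y\rangle=-\tr(\Gamma^{-1}Q)$. Taking expectations,
\[
\chi(y)\le\KL(p_z\|\tilde p_z)+\tr(\Gamma^{-1}Q)\le\tfrac12\tr Q+\tfrac12\tr(\Gamma^{-1}Q)\le\tr Q ,
\]
where the last step uses $\Gamma\succeq I$ and $Q\succeq0$.
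\end{proof}

\subsubsection{Fixed Lists}

Let $g_z$ denote the vector $(g_z(x_i))_{i\le m}$. Since $\log(\tilde p_z/p)$ is affine,
\[
\KL(p_z\|p)=\KL(p_z\|\tilde p_z)+\tfrac12g_z^\top\Gamma^{-1}g_z .
\]
The law of total covariance gives $\E Q_Z=\E\,g_Zg_Z^\top$. When we apply (\ref{eq:kl}) and average over $Z$, the two terms containing $\Gamma^{-1}$ therefore cancel. This leaves $I(Z;Y)\le\frac12\E\tr Q_Z=\frac12\sum_iG(x_i)$. Lemma \ref{lem:step} completes part (a).

\subsubsection{Adaptive Policies}

Now $x_s$ is a function of $y_1,\dots,y_{s-1}$. Fix $z$ and consider three laws of $Y$. The law $P$ arises when $f$ is drawn from the prior. The law $P_z$ arises when $f$ is conditioned on $Z=z$. The law $\tilde P_z$, with expectation $\tilde\E$, arises when $f$ is drawn from the prior and then replaced by $f+g_z$. Put
\[
V_s=\sum_{i\le s}v_z(x_i),\qquad A_z=\E_PV_m,\qquad B_z=\E_P\sum_{i\le m}g_z(x_i)^2 .
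\]
The sequence $V_s$ is nondecreasing by Lemma \ref{lem:density}, and $V_s$ is determined by the first $s-1$ observations.

\emph{Step 1: $P$ is close to $\tilde P_z$.} Given the prior draw $f$ and the past, the two laws of $y_s$ are normal with variance one and means that differ by $g_z(x_s)$. The chain rule and convexity of relative entropy give
\begin{equation}\label{eq:shift}
H(P,\tilde P_z)^2\le\KL(P\|\tilde P_z)\le B_z/2 .
\end{equation}

\emph{Step 2: $\tilde P_z$ is close to $P_z$.} Under each law, the density of the first $s$ observations at a point equals the fixed-list density for the list that this point generates. So (\ref{eq:pointwise}) shows that the likelihood ratio $\Lambda_s$ of $P_z$ to $\tilde P_z$ on these observations satisfies $\Lambda_s\le e^{V_s}$.

Let $N_s=\Lambda_se^{-V_s}$, so that $N_0=1$ and $0\le N_s\le1$. Since $\Lambda_s$ is a $\tilde P_z$-martingale,
\[
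\tilde\E[N_{s-1}-N_s\mid y_1,\dots,y_{s-1}]=N_{s-1}\big(1-e^{-v_z(x_s)}\big)\le v_z(x_s).
\]
We apply the stopping argument of Lenglart (1977). Let $\tau$ be the largest $s\le m$ with $V_s\le1$. This is a stopping time, because $V_{s+1}$ is known at time $s$. Summing the last display up to $\tau$ gives $\tilde\E(1-N_\tau)\le\tilde\E V_\tau$. Hence
\[
\tilde\E(1-N_m)\le\tilde\E V_\tau+\tilde P_z(V_m>1)\le2\,\tilde\E\min(V_m,1).
\]
Since $\sqrt{\Lambda_m}\ge\sqrt{N_m}\ge N_m$, we obtain
\[
H(P_z,\tilde P_z)^2=2-2\,\tilde\E\sqrt{\Lambda_m}\le4\,\tilde\E\min(V_m,1).
\]
Applying (\ref{eq:hell}) to $\min(V_m,1)$ and using (\ref{eq:shift}), we find $H(P_z,\tilde P_z)\le2\sqrt{A_z}+2\sqrt{B_z/2}$.

\emph{Step 3: Averaging over the target.} The triangle inequality gives $H(P_z,P)\le2\sqrt{A_z}+3\sqrt{B_z/2}$. Both $A_z$ and $B_z$ are expectations under $P$, which does not depend on $z$. By (\ref{eq:total}) and Lemma \ref{lem:step},
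\[
\E A_Z=\E B_Z=\E_P\sum_{i\le m}G(x_i)\le2\kappa m\Delta .
\]
Since $(2+3/\sqrt2)^2<17$, Minkowski's inequality yields $\E H(P_Z,P)^2\le34\,\kappa m\Delta$. The left side is the squared Hellinger distance between the laws of $(Z,Y)$ and $(Z',Y)$. Part (b) follows from (\ref{eq:hell}). \qed

\subsection{Proof of Proposition \ref{prop:trap}}

Take $\alpha^2=1/(\delta^2m)$ and $\beta^2=100\alpha^2/\kappa_0$. Both are at most one, so $\kappa\le\kappa_0$. Choose $\lambda$ so small that $\Prob(2\lambda\sum_{i\ge1}|b_i|>u)\le\delta/3$.

\emph{The benchmark.} Observe each of $y_+$ and $y_-$ exactly $m/2$ times. The difference of the averages, divided by $\alpha$, is $\omega+\mathcal N(0,4\delta^2)$. Its sign differs from that of $\omega$ with probability $\arctan(2\delta)/\pi\le2\delta/\pi$. When $a_0$ is correct, regret is at most $2\lambda\sum_{i\ge1}|b_i|$. Thus $\delta^*_m(u)\le2\delta/\pi+\delta/3\le\delta$.

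\emph{Entropy search.} Almost surely $Z=(\sgn\omega,\sgn b_1,\dots,\sgn b_k)$. Until $y_+$ or $y_-$ is first observed, the gain from $y_-$ is zero, and the gain from $y_+$ is at most
\[
I(\omega;y_+)=\tfrac12\log\big(1+\alpha^2/(\kappa_0-1)\big)\le\alpha^2/\kappa_0=\beta^2/100 .
\]
Suppose decoy $i$ has been observed at most $\beta^{-2}$ times. The posterior of $b_i$ is then $\mathcal N(\mu,s^2)$ with $s^2\ge\frac12$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. If $|\mu|\le1$, then
\[
G_t(i)=\frac{\beta^2s^2\phi(\mu/s)^2}{\Phi(\mu/s)\Phi(-\mu/s)}\ge\frac{\beta^2}{\pi e^2}.
\]
By Lemma \ref{lem:step}, the gain from this decoy is at least $\beta^2/(4\pi e^2)>\beta^2/100$.

Draw in advance the sequence of observations of each decoy. Call a decoy \emph{slow} if its posterior mean stays in $[-1,1]$ through its first $\lfloor\beta^{-2}\rfloor$ observations. That mean is a martingale with terminal variance at most $\frac12$. By Kolmogorov's inequality, each decoy is slow with probability at least $\frac12$, independently of the others. So with probability at least $\frac12$, at least $k/2$ decoys are slow.

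On this event, entropy search observes only decoys for at least $k/(2\beta^2)$ periods, and
\[
k/(2\beta^2)=\delta^2\kappa_0mk/200\ge\delta^2\kappa_0m\log K/300 .
\]
The event, and the recommendations made on it during these periods, are independent of $\omega$. With conditional probability $\Phi(-\frac12)>0.3$, the coordinate $a_0$ is wrong and $|\omega|\ge\frac12$, in which case $R_n\ge1$. Finally, $\frac12\cdot0.3>\frac17$. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}

Let $Y$ be fresh observations of any fixed list of length $m$. By the chain rule and Proposition \ref{prop:key}(a),
\[
I(Z;Y)\le\I_t+\E I_t(Z;Y)\le\I_t+\kappa m(\I_{t+1}-\I_t).
\]
Hence $\I^*_m-\I_{t+1}\le(1-\frac1{\kappa m})(\I^*_m-\I_t)$. Iterating from $\I_0=0$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:adaptive}}

Fix an $m$-step policy. At each history $\F_t$ of entropy search, imagine running this policy from its beginning, with fresh noise, and call its observations $Y$. The policy ignores $\F_t$, so its unconditional performance does not depend on $t$.

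\subsubsection{Part (a)}

Let $d(Y)$ be the policy's decision, and let $\rho_t=\inf_d\E_t\ell(d,Z)$. Since $Z'$ is independent of $Y$, we have $\E_t\ell(d(Y),Z')\ge\rho_t$. Proposition \ref{prop:key}(b) gives
\[
\sqrt{\rho_t}\le\sqrt{\E_t\ell(d(Y),Z)}+\sqrt{34\,\kappa m\Delta_t}.
\]
Take $L^2$ norms over the history and over $t$ uniform on $\{0,\dots,n-1\}$. More data cannot raise Bayes risk, so $\E\rho_t\ge\E\rho_n=r_n$. Using (\ref{eq:budget}) and taking the infimum over policies proves part (a).

\subsubsection{Sampling from the Posterior}

Regret is not a function of $Z$ alone, so part (b) needs another step. The next lemma implies that whenever some alternative is probably good, a draw from the posterior of $a^*$ is probably good too. Its proof is a multiplicative form of the anti-concentration arguments of Nazarov (2003) and Chernozhukov, Chetverikov and Kato (2015).

\begin{lemma}\label{lem:sample}
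Let $W,W'$ be independent copies of a Gaussian vector in $\mathbb R^K$, with $K\ge2$. Let $u>0$, $\eta\in(0,\frac12]$ and $L=\log(K/\eta)$. Then
\[
\Prob\big(\exists i:\ W_i'\ge-u\text{ and }W_i<-u-8uL\big)\le4\,\Prob\big(\max_iW_i>u\big)+\eta .
\]
\end{lemma}

\begin{proof}
Write $W_i=\E W_i+s_i\xi_i$ with $s_i\ge0$ and $\xi_i$ standard normal, and likewise for $W'$. Let $r=\sqrt{2L}$. Except on an event of probability at most $Ke^{-r^2/2}=\eta$, we have $\xi_i\ge-r$ and $\xi_i'\le r$ for all $i$. In that case every index with $s_i\le2ur$ satisfies $W_i\ge W_i'-4ur^2=W_i'-8uL$, and so cannot produce the event in the lemma.

It remains to treat $S=\{i:s_i>2ur\}$. Put $U_i=(W_i'+u)/s_i$ for $i\in S$. Let $E_i$ be the event that $i$ is the first maximizer of $U$ on $S$, that $U_i\ge0$, and that $\xi_i'\le r$. It suffices to show that $\sum_{i\in S}\Prob(E_i)\le4\,\Prob(\max_iW_i'>u)$.

Let $E_i'$ be the event that $i$ is the first maximizer and $U_i\ge1/r$. Translating $U$ by $\Cov(U,U_i)/r$ raises $U_i$ by $1/r$ and every other coordinate by at most $1/r$. It therefore maps $E_i$ into $E_i'$. By the formula for a translated Gaussian measure,
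\[
\Prob(E_i')\ge\E\big[\mathbf 1_{E_i}\,e^{-\xi_i'/r-1/(2r^2)}\big]\ge e^{-1-1/(2r^2)}\,\Prob(E_i)\ge\Prob(E_i)/4,
\]
since $r^2\ge2\log4$. The events $E_i'$ are disjoint, and on $E_i'$ we have $W_i'\ge s_i/r-u>u$.
\end{proof}

\subsubsection{Part (b)}

Let $b$ be the policy's recommendation. Write $\delta=\Prob(f(a^*)-f(b)>u)$ and $\delta_t=\Prob_t(f(a^*)-f(b)>u)$, so that $\E\delta_t=\delta$. Put $L=\log(K/\eta)\ge1$ and $v=11uL$. Define
\[
\varphi(a,Y)=\Prob_t\big(f(a^*)-f(a)>v\mid Y\big),\qquad\pi_t=\inf_{a\in\A}\Prob_t\big(f(a^*)-f(a)>v\big).
\]

Given $(\F_t,Y)$, let $f'$ be an independent copy of $f$, with maximizer $a'$. Then $\E_t\varphi(a^*,Y)=\Prob_t(f(a^*)-f(a')>v)$. Conditionally on $(\F_t,Y)$, apply Lemma \ref{lem:sample} to $W_a=f(a)-f(b)$ and $W'_a=f'(a)-f'(b)$. We have $W'_{a'}\ge0$. If $\max_aW_a\le u$ and the event of the lemma fails, then
\[
f(a^*)-f(a')=\max_aW_a-W_{a'}\le2u+8uL\le v .
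\]
Therefore
\begin{equation}\label{eq:sample}
\E_t\varphi(a^*,Y)\le5\delta_t+\eta .
\end{equation}

If $a^*$ is replaced in the first argument of $\varphi$ by a copy independent of $Y$, the expectation is at least $\pi_t$. Proposition \ref{prop:key}(b) and (\ref{eq:sample}) now give
\[
\pi_t\le10\delta_t+2\eta+68\,\kappa m\Delta_t .
\]
As a Bayes risk, $\E\pi_t$ is nonincreasing in $t$. Averaging over $t<n$,
\[
\E\pi_n\le10\delta+2\eta+68\,\kappa m\,\I_n/n .
\]

Finally, fix any alternative $a$. Given $\F_n$, the difference $f(a)-f(\hat a_n)$ is normal with nonpositive mean. Hence
\[
\Prob_n\big(f(a)-f(\hat a_n)>v\big)\le\Prob_n\big(f(\hat a_n)-f(a)>v\big)\le\Prob_n\big(f(a^*)-f(a)>v\big).
\]
It follows that $\Prob_n(R_n>2v)\le2\pi_n$. Take expectations, and then the infimum over policies. \qed

\subsection{Proof of Corollary \ref{cor:samples}}

Part (a) is Theorem \ref{thm:adaptive}(b) with $\eta=\delta$.

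For part (b), let $e_t$ be the error probability of the posterior mode at time $t$. It is nonincreasing in $t$. Let $M=\lceil544\,\kappa m\log(3K/\delta)\rceil$. The proof of Theorem \ref{thm:adaptive}(a), applied to periods $t,\dots,t+M-1$, gives
\[
\sqrt{e_{t+M}}\le\sqrt\delta+\sqrt{34\,\kappa m(\I_{t+M}-\I_t)/M}.
\]
The increment $\I_{t+M}-\I_t$ is at most the conditional entropy of $Z$ given $\F_t$. If $e_t\ge\delta$, Fano's inequality bounds this entropy by $e_t\log(3K/\delta)$. Hence $\sqrt{e_{t+M}}\le\sqrt\delta+\frac14\sqrt{e_t}$. The same inequality is trivial if $e_t<\delta$.

After $j=\lceil\log(1/\delta)\rceil$ blocks, $\sqrt{e_{jM}}\le\frac43\sqrt\delta+4^{-j}\le\frac43\sqrt\delta+\delta\le2\sqrt\delta$. \qed

\subsection{Proof of Theorem \ref{thm:expected}}

Let $\bx$ be a list that attains $s_n$. Let $w_a\in\mathbb R^n$ be the coefficients of the prior regression of $f(a)$ on the observations from $\bx$, and put $r(a)=f(a)-\langle w_a,f(\bx)\rangle$. The residual variance of this regression is $\Var r(a)+|w_a|^2\le s_n^2$.

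Since $\hat a_t$ maximizes $\mu_t$,
\[
\E_tR_t\le\E_t[f(a^*)-\mu_t(a^*)]\le\E_t\max_a\big(r(a)-\E_tr(a)\big)+\E_t\langle w_{a^*},f(\bx)-\mu_t(\bx)\rangle .
\]
The first term is at most $s_n\sqrt{2\log K}$, by the usual bound for a Gaussian maximum. In the second, condition on $Z$ and apply the Cauchy--Schwarz inequality and Lemma \ref{lem:step}. This bounds it by $s_n(\sum_iG_t(x_i))^{1/2}\le s_n\sqrt{2\kappa n\Delta_t}$. Now $\E R_t$ is nonincreasing in $t$, so averaging over $t<n$ and using (\ref{eq:budget}) proves the first claim.

Suppose $\A\subseteq\X$. Build a list by always choosing a source of largest current variance, and call these variances $\sigma_1^2\ge\dots\ge\sigma_n^2$. Then
\begin{equation}\label{eq:maxvar}
\tfrac12\sum_{i=1}^n\log(1+\sigma_i^2)\le\gamma_n .
\end{equation}
Also $s_n^2\le\sigma_i^2\le\kappa\log(1+\sigma_i^2)$ for each $i$. Hence $s_n^2\le2\kappa\gamma_n/n$, and the second claim follows from $\I_n\le\log K$. \qed

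\subsection{Proof of Proposition \ref{prop:free}}

If some source had variance above one after the preliminary sample, then all $n_0$ selected variances would exceed one. This contradicts (\ref{eq:maxvar}) and the choice of $n_0$. So $G_t(x)\le4\Delta_t$ from then on, by Lemma \ref{lem:step}. The proofs of Theorem \ref{thm:adaptive} and Corollary \ref{cor:samples} use $\kappa$ only through this inequality, and can be applied to the periods after $n_0$. \qed

\subsection{Proof of Proposition \ref{prop:joint}}

We begin with two facts that are also used in the next proof. First, let $q(\cdot\mid\F_n)$ be the posterior density of $Z$. For any probability density $q_0$ with respect to the same reference measure, nonnegativity of relative entropy gives
\begin{equation}\label{eq:reference}
\I_n\le\E\log\big(q(Z\mid\F_n)/q_0(Z)\big).
\end{equation}
Second, every linear functional $\vartheta$ of $f$ satisfies
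\begin{equation}\label{eq:floor}
\Var_n\vartheta\ge\Var\vartheta/(n\kappa).
\end{equation}
To see this, let $\bx$ be the realized list and $c=\Cov(f(\bx),\vartheta)$. Then $cc^\top\preceq\Var(\vartheta)\Sigma_{\bx}$, so
\[
\Var_n\vartheta=\Var\vartheta-c^\top(I+\Sigma_{\bx})^{-1}c\ge\Var\vartheta/(1+\|\Sigma_{\bx}\|),
\]
and $\|\Sigma_{\bx}\|\le\tr\Sigma_{\bx}\le n(\kappa-1)$.

Given observations $y$ from a fixed list, the density of $(a^*,f(a^*))$ at $(a,w)$ is
\[
p_{f(a)\mid y}(w)\cdot\Prob\big(a^*=a\mid y,\ f(a)=w\big).
\]
The first factor is log-concave in $y$ because it is Gaussian, and the second is log-concave by (T1). By Bayes' rule the target is log-concave.

In (\ref{eq:reference}), take $q_0(a,w)=p_{f(a)}(w)/K$. Let $\xi_a$ be $f(a)$ standardized under the prior. By (\ref{eq:floor}), the ratio in (\ref{eq:reference}) is at most $K\sqrt{n\kappa}\exp(\max_a\xi_a^2/2)$. Since $\E e^{\xi_a^2/4}=\sqrt2$, Jensen's inequality gives $\E\max_a\xi_a^2/2\le2\log K+\log2$. This proves the bound on $\I_n$. The theorems apply because the target determines $a^*$. \qed

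\subsection{Proofs of Theorem \ref{thm:cube} and Corollary \ref{cor:rate}}

\subsubsection{The Law of the Maximizer}

The cube is the disjoint union of $3^D$ relatively open faces. Give each face $F$ its own Lebesgue measure, which has total mass one. Write $\nabla_F$ for the gradient along $F$. For a vertex, the densities and determinants below equal one and the conditioning is vacuous.

For every measurable $\Psi\ge0$,
\begin{equation}\label{eq:rice}
\E\sum_{z\in F:\,\nabla_Ff(z)=0}\Psi(z,f)=\int_Fp_{\nabla_Ff(z)}(0)\;\E\big[\Psi(z,f)\,|\det\nabla_F^2f(z)|\;\big|\;\nabla_Ff(z)=0\big]\,dz .
\end{equation}
Indeed, first let $\Psi(z,f)=\mathbf 1_B(z)\exp(\sum_i\lambda_if(x_i))$, with a finite sum. Weighting the law of $f$ by this exponential adds a deterministic $C^2$ function to $f$, so (\ref{eq:rice}) is (T4) for the shifted field. Both sides of (\ref{eq:rice}) define finite measures on pairs $(z,f)$. Laplace transforms determine their finite-dimensional marginals, so the two measures agree.

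For $z\in F$, define
\[
w_z(f)=|\det\nabla_F^2f(z)|\cdot\mathbf 1\{f(z)=\max f\}.
\]
The maximizer is unique, and it is a critical point of $f$ along its face. By (\ref{eq:rice}), it has density
\[
q(z)=p_{\nabla_Ff(z)}(0)\,\E[w_z(f)\mid\nabla_Ff(z)=0].
\]
Moreover, the law of $f$ given $a^*=z$ is its Gaussian law given $\nabla_Ff(z)=0$, reweighted by $w_z$. Conditioning on $y$ and on $\nabla_Ff(z)$ in the two possible orders shows that $p^{\bx}_z(y)/p^{\bx}(y)=q(z\mid y)/q(z)$, where
\begin{equation}\label{eq:posterior}
q(z\mid y)=p_{\nabla_Ff(z)\mid y}(0)\;\E[w_z(f)\mid y,\ \nabla_Ff(z)=0].
\end{equation}

The set $\{f:f(z)=\max f\}$ is a convex subset of $C^2$. On it, $-\nabla_F^2f(z)$ is positive semidefinite, and the determinant is log-concave on such matrices. So $w_z$ is log-concave. Under the conditioning in (\ref{eq:posterior}), $f$ is an affine function of $y$ plus a Gaussian field whose law does not depend on $y$. By (T1), the second factor in (\ref{eq:posterior}) is log-concave in $y$. The first is a Gaussian function of $y$. Thus $a^*$ is a log-concave target.

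\subsubsection{The Information Collected}

Let $S=\Cov_n(\nabla_Ff(z))$ and $\zeta=S^{-1/2}\nabla_F\mu_n(z)$. By Assumption \ref{ass:smooth}, compactness and (\ref{eq:floor}), we have $S\succeq I/(Cn)$. So the first factor in (\ref{eq:posterior}) is at most $Cn^{D/2}e^{-|\zeta|^2/2}$.

Given $\F_n$ and $\nabla_Ff(z)=0$, each second derivative of $f$ at $z$ is normal. Its variance is at most $C$, and its mean is at most $\|\mu_n\|_{C^2}+C|\zeta|$ in absolute value. So the second factor is at most $C(1+\|\mu_n\|_{C^2}+|\zeta|)^D$. Together these bounds give
\[
q(z\mid\F_n)\le Cn^{D/2}(1+\|\mu_n\|_{C^2})^D .
\]
We have $\E\|\mu_n\|_{C^2}\le\E\|f\|_{C^2}<\infty$. Now (\ref{eq:reference}) with $q_0=3^{-D}$ and Jensen's inequality yield $\I_n\le\frac D2\log n+C$.

\subsubsection{Parts (a)--(c)}

The proofs of Proposition \ref{prop:key}, Theorem \ref{thm:fixed} and Theorem \ref{thm:adaptive}(a) did not use finiteness of $\A$ or $\X$. This gives (a).

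For (b), let $\Lambda=\E\Lip(f)/\eta$. Take a grid of $K=\lceil2+C/(u\eta)\rceil^D$ points that comes within $u/\Lambda$ of every point of the cube. Only (\ref{eq:sample}) needs to be changed. Apply Lemma \ref{lem:sample} to $W$ and $W'$ on the grid, and let $i$ be the grid point nearest to $a'$.

Suppose that $f$ and $f'$ are both $\Lambda$-Lipschitz. Then $W_i'\ge-u$ and $f(a')\ge f(i)-u$. If also $f(a^*)-f(b)\le u$ and the event of the lemma fails, then $f(a^*)-f(a')\le3u+8uL\le v$. Unconditionally, $f$ and $f'$ each have the prior law, so by Markov's inequality the Lipschitz condition fails with probability at most $2\eta$. Thus (\ref{eq:sample}) holds in expectation with $3\eta$ in place of $\eta$. The rest of the proof is unchanged.

For (c), let $\bar a$ be the point nearest to $a^*$ in a grid of at most $(Cn)^D$ points that comes within $1/n$ of every point. Since $\Lip(\mu_t)\le\E_t\Lip(f)$,
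\[
\E R_t\le\E[f(\bar a)-\mu_t(\bar a)]+C/n .
\]
The point $\bar a$ is a function of $Z$, so the proof of Theorem \ref{thm:expected} applies to the first term. It gives
\[
\E R_n\le\sqrt{2\kappa\gamma_n/n}\,\big(\sqrt{2D\log(Cn)}+\sqrt{2\kappa\,\I_n}\big)+C/n .
\]
Part (c) follows from the bound on $\I_n$ and from $\gamma_n\ge\gamma_1>0$. \qed

\subsubsection{Proof of Corollary \ref{cor:rate}}

Fix $\varepsilon\in(0,\frac12]$. By hypothesis there is a constant $A$ with $\delta^*_m(Am^{-\alpha})\le\varepsilon$ for all large $m$. Apply Theorem \ref{thm:cube}(b) with $m=\lfloor\varepsilon n/\log n\rfloor$, $u=Am^{-\alpha}$ and $\eta=\varepsilon$. Then $\log(K/\eta)=O(\log n)$ and $\kappa m\,\I_n/n\le C\varepsilon$. So there is a constant $A'$ such that
\[
\Prob\big(R_n>A'n^{-\alpha}(\log n)^{1+\alpha}\big)\le C\varepsilon
\]
for all large $n$, where $C$ does not depend on $\varepsilon$. \qed

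\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Armentano, D., J.-M. Aza\"is and J. R. Le\'on (2023). On a general Kac--Rice formula for the measure of a level set. arXiv:2304.07424.
\item Bect, J., F. Bachoc and D. Ginsbourger (2019). A supermartingale approach to Gaussian process based sequential design of experiments. \emph{Bernoulli} 25.
\item Bobkov, S. and M. Madiman (2011). The entropy per coordinate of a random vector is highly constrained under convexity conditions. \emph{IEEE Transactions on Information Theory} 57.
\item Borell, C. (1974). Convex measures on locally convex spaces. \emph{Arkiv f\"or Matematik} 12.
\item Brascamp, H. J. and E. H. Lieb (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{Journal of Functional Analysis} 22.
\item Chen, Y., S. H. Hassani, A. Karbasi and A. Krause (2015). Sequential information maximization: When is greedy near-optimal? \emph{COLT}.
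\item Chernozhukov, V., D. Chetverikov and K. Kato (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probability Theory and Related Fields} 162.
\item Das, A. and D. Kempe (2018). Approximate submodularity and its applications. \emph{Journal of Machine Learning Research} 19.
\item De, A., S. Nadimpalli and R. A. Servedio (2021). Convex influences. arXiv:2109.03107.
\item Golovin, D., A. Krause and D. Ray (2010). Near-optimal Bayesian active learning with noisy observations. \emph{NeurIPS}.
\item Gross, L. (1975). Logarithmic Sobolev inequalities. \emph{American Journal of Mathematics} 97.
\item Hennig, P. and C. J. Schuler (2012). Entropy search for information-efficient global optimization. \emph{Journal of Machine Learning Research} 13.
\item Hern\'andez-Lobato, J. M., M. W. Hoffman and Z. Ghahramani (2014). Predictive entropy search for efficient global optimization of black-box functions. \emph{NeurIPS}.
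\item Hvarfner, C., F. Hutter and L. Nardi (2022). Joint entropy search for maximally-informed Bayesian optimization. \emph{NeurIPS}.
\item Lenglart, \'E. (1977). Relation de domination entre deux processus. \emph{Annales de l'Institut Henri Poincar\'e B} 13.
\item Liang, A. and X. Mu (2018). Overabundant information and learning traps. arXiv preprint, May 2018.
\item Mussmann, S. (2026). The approximation ratio for the risk of myopic Bayesian active learning for linear regression. arXiv:2607.06642.
\item Nazarov, F. (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. \emph{Geometric Aspects of Functional Analysis}.
\item Nemhauser, G. L., L. A. Wolsey and M. L. Fisher (1978). An analysis of approximations for maximizing submodular set functions I. \emph{Mathematical Programming} 14.
\item O'Donnell, R., M. Saks, O. Schramm and R. A. Servedio (2005). Every decision tree has an influential variable. \emph{FOCS}.
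\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34.
\item Russo, D. and B. Van Roy (2018). Learning to optimize via information-directed sampling. \emph{Operations Research} 66.
\item Srinivas, N., A. Krause, S. Kakade and M. Seeger (2010). Gaussian process optimization in the bandit setting: No regret and experimental design. \emph{ICML}.
\item Takeno, S. (2026). Towards regret guarantees for one-step lookahead Bayesian optimization. arXiv:2606.00956.
\item Tu, B., A. Gandy, N. Kantas and B. Shafei (2022). Joint entropy search for multi-objective Bayesian optimization. \emph{NeurIPS}.
\item Villemonteix, J., E. Vazquez and E. Walter (2009). An informational approach to the global optimization of expensive-to-evaluate functions. \emph{Journal of Global Optimization} 44.
\item Wang, Z. and S. Jegelka (2017). Max-value entropy search for efficient Bayesian optimization. \emph{ICML}.
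\end{list}

\end{document}
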